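\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[all]{xy}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\nc}{\newcommand}
\nc{\bbN}{\mathbb{N}} \nc{\bbR}{\mathbb{R}} \nc{\bbQ}{\mathbb{Q}}
\nc{\bbP}{\mathbb{P}} \nc{\bbD}{\mathbb{D}}
\nc{\Cantor}{{2^{\bbN}}} \nc{\NN}{{\bbN^{\bbN}}}
\nc{\Cp}{\operatorname{C}} \nc{\B}{\operatorname{B}} \nc{\Fin}{\mathrm{Fin}}
\nc{\fp}{\mathfrak{p}} \nc{\fb}{\mathfrak{b}} \nc{\fd}{\mathfrak{d}}
\nc{\cU}{\mathcal{U}} \nc{\cV}{\mathcal{V}} \nc{\cO}{\mathcal{O}}
\nc{\w}{\omega} \nc{\sub}{\subseteq} \nc{\sm}{\setminus}
\nc{\as}{\subseteq^*} \nc{\les}{\le^*} \nc{\rest}{{\restriction}}
\nc{\Fs}{\mathrm{F}_\sigma} \nc{\Gd}{\mathrm{G}_\delta}
\nc{\card}[1]{\left|#1\right|}
\nc{\sset}[2]{\{\,#1 : #2\,\}}
\nc{\smallbinom}[2]{{\begin{psmallmatrix} #1\\ #2 \end{psmallmatrix}}}
\nc{\GNga}{\smallbinom{\Omega}{\Gamma}}
\nc{\ctblga}{\smallbinom{\Omega_{\mathrm{ctbl}}}{\Gamma}}
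\nc{\cozga}{\smallbinom{\Omega_{\mathrm{coz}}}{\Gamma}}
\nc{\borga}{\smallbinom{\Omega_{\mathrm{Bor}}}{\Gamma}}
\nc{\setting}{{\begin{psmallmatrix}\circ&\circ&\bullet\\&&\circ\end{psmallmatrix}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Strong sequential separability and layered sets]{Strongly sequentially separable function spaces\\ and layered sets of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54C35, 54D20, 03E17, 03E35.}
\keywords{strong sequential separability, function spaces, selection principles, $\gamma$-set, $\lambda$-set, iterated forcing.}

\begin{document}

\begin{abstract}
Assuming $\aleph_1<\fp=\fb$, Osipov, Szewczak, and Tsaban constructed a space of cardinality $\fp$ whose space of continuous functions is strongly sequentially separable but not Fr\'echet--Urysohn, and whose space of Borel functions is not strongly sequentially separable.
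We give a necessary and sufficient condition for the existence of such a space.
When $\aleph_1<\fb$, the condition is that there is a $\gamma$-set of cardinality $\fp$.
The condition holds under the Continuum Hypothesis and under $\diamondsuit(\fb)$, but it follows neither from $\fp=\fb$ nor from $\aleph_1<\fp$.
\end{abstract}

\maketitle

\section{Introduction}

We study which set-theoretic hypotheses are needed to solve a problem of Gartside, Lo, and Marsh~\cite[Problem~19]{glm}.

All spaces and topologies are Tychonoff.
A space is \emph{Fr\'echet--Urysohn} if the closure of each subset consists of limits of sequences in that subset.
It is \emph{strongly sequentially separable (SSS)} if it is separable and this is true for its countable dense subsets.
The continuous and the Borel real-valued functions on a space $X$ form subspaces $\Cp(X)$ and $\B(X)$ of the product $\bbR^X$.
For separable $\Cp(X)$, the properties are related as follows~\cite{ost}.
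\[
\xymatrix{
\bbR^X\text{ is SSS}\ar[r] & \B(X)\text{ is SSS}\ar[r] & \Cp(X)\text{ is SSS}\\
& & \Cp(X)\text{ is Fr\'echet--Urysohn}\ar[u]
}
\]

Gartside, Lo, and Marsh asked whether $\Cp(X)$ can be SSS and not Fr\'echet--Urysohn while $\bbR^X$ is not SSS.
The last requirement means that $\card{X}\ge\fp$.
(For the cardinals $\fp\le\fb\le\fd$, see~\cite{vD}.)
Osipov, Szewczak, and Tsaban~\cite[Theorem~10(2)]{ost} gave a strong positive answer:
if $\aleph_1<\fp=\fb$, then there is a space $X$ of cardinality $\fp$ such that $\Cp(X)$ is SSS and the other three properties in the diagram fail.
In their notation, such a space \emph{realizes the setting} $\setting$.
They also answered the question under the Continuum Hypothesis, with a space for which $\B(X)$ is SSS~\cite[Theorem~12]{ost}.

Every example of cardinality $\fp$ yields a $\gamma$-set of cardinality $\fp$, and such sets exist whenever $\fp=\fb$~\cite{ot}.
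This suggests the following problem.

\begin{prob}\label{prb:main}
Assume that there is a $\gamma$-set of cardinality $\fp$.
Is the setting $\setting$ realized?
Is there at least a space $X$ such that $\Cp(X)$ is SSS and not Fr\'echet--Urysohn?
\end{prob}

We characterize, in ZFC, when there is an example of cardinality $\fp$ (Theorem~\ref{thm:main}).
It follows that both answers are positive if $\aleph_1<\fb$.
If $\fb=\aleph_1$, both questions are undecidable.
The answers are positive under the Continuum Hypothesis and under $\diamondsuit(\fb)$ (Corollary~\ref{cor:diamond}), and negative in the model of Theorem~\ref{thm:model}.
Together with Theorem~\ref{thm:hechler}, this shows that neither half of the hypothesis $\aleph_1<\fp=\fb$ suffices alone.
The negative results apply to spaces of all cardinalities.
We do not know whether the characterization extends to cardinalities greater than $\fp$.

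\section{Duality and layered sets}

Let $\bbN=\{1,2,\dotsc\}$.
A \emph{set of reals} is a space homeomorphic to a subspace of the Cantor space $\Cantor$.
For $x\in\Cantor$, let $[x\rest n]$ be the set of points that agree with $x$ on the first $n$ coordinates.
Subsets of $\bbN$ are identified with points of $\Cantor$, and infinite ones also with their increasing enumerations.
The relations $\as$ and $\les$ are inclusion and pointwise inequality with finitely many exceptions, and $\Fin$ is the family of finite subsets of $\bbN$.

A family of sets \emph{$\w$-covers} a set $S$ if each finite subset of $S$ lies in one of its members.
A sequence of sets \emph{$\gamma$-covers} $S$ if each point of $S$ lies in all but finitely many of its terms.
A space satisfies $\GNga$ if every family of open sets that $\w$-covers it contains the terms of a sequence that $\gamma$-covers it.
Using instead countable families of open, cozero, or Borel sets, we obtain the properties $\ctblga$, $\cozga$, and $\borga$.
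A \emph{$\gamma$-set} is a set of reals satisfying $\GNga$.

We use the following known facts.
\begin{enumerate}
\item[(F1)] The space $\Cp(X)$ is Fr\'echet--Urysohn if and only if $X$ satisfies $\GNga$.
In this case $X$ is Lindel\"of and zero-dimensional, and for all families $\cU_1,\cU_2,\dotsc$ of open sets that $\w$-cover $X$, some sequence of sets $U_n\in\cU_n$ $\gamma$-covers $X$.
Every $\gamma$-set in $\Cantor$ is null.
If all finite powers of a space are Lindel\"of, then each family of open sets that $\w$-covers it has a countable subfamily that does so~\cite{gn}.

\item[(F2)] The property $\GNga$ passes to continuous images, closed subspaces, and finite powers~\cite{gn,coc2}.
A set of reals that is the union of an increasing sequence of $\gamma$-sets is a $\gamma$-set~\cite{jordan}.
Hence, if $Y$ is a $\gamma$-set, then so are all $\Fs$ subsets of $Y$ and of $Y\times\bbN$.

\item[(F3)] Let $Y\sub\Cantor$ be a $\gamma$-set.
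Every continuous image of $Y$ in $\NN$ is $\les$-bounded, and every $\Gd$ set containing $Y$ has a $\sigma$-compact subset containing $Y$~\cite{coc2}.

\item[(F4)] The space $\bbR^X$ is SSS if and only if $\card{X}<\fp$~\cite[Theorem~11]{glm}.
The space $\Cp(X)$ is SSS if and only if $X$ has a coarser second countable topology and satisfies $\cozga$.
In this case, all coarser second countable topologies satisfy $\GNga$ (\cite[Theorem~16]{glm}, \cite[Theorem~54]{bcm}), and $\B(X)$ is SSS if and only if $X$ satisfies $\borga$~\cite[Lemma~2]{ost}.

\item[(F5)] If $\fb=\aleph_1$, then there is an \emph{unbounded tower} $T$ of length $\w_1$, that is, a $\as$-decreasing, $\les$-unbounded sequence of infinite subsets of $\bbN$~\cite[Lemma~3.3]{ot}.
The set $T\cup\Fin$ does not satisfy $\borga$~\cite[Theorem~10(1)]{ost}, and its topological sum with any $\gamma$-set is a $\gamma$-set~\cite[Corollary~2.2, Theorem~2.8]{mtz}.
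\end{enumerate}

\begin{defn}
A \emph{layering} of a set of reals $Y$ is a family $\cO$ of proper subsets of $Y$ that covers $Y$, is closed under countable unions, and consists of sets that are both $\Fs$ and $\Gd$ in $Y$.
The set $Y$ is \emph{layered} if it has a layering.
\end{defn}

A \emph{$\lambda$-set} is a set of reals whose countable subsets are all relatively $\Gd$.
An uncountable $\lambda$-set is layered by its countable subsets.

\begin{lem}\label{lem:nec}
If the space $\Cp(X)$ is SSS and not Fr\'echet--Urysohn, then there is a layered $\gamma$-set of cardinality $\card{X}$.
\end{lem}
\begin{proof}
Let $Y$ be the set $X$ with a coarser second countable topology.
By (F4) and (F1), the space $Y$ is a $\gamma$-set.
A countable dense subset of $\Cp(Y)$ is dense in $\bbR^X$, and hence in $\Cp(X)$.
Thus, each function in $\Cp(X)$ is the pointwise limit of a sequence in $\Cp(Y)$.
It follows that the cozero subsets of $X$ are $\Fs$ in $Y$.

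If all finite powers of $X$ were Lindel\"of, then $\cozga$ would imply $\GNga$: refine a given family by cozero sets, and apply the last part of (F1).
Hence some power $X^n$ has a cover by products of cozero sets, with no countable subcover.
Let $\cO$ be the family of countable unions of members of this cover.
These unions are proper $\Fs$ subsets of the $\gamma$-set $Y^n$.

Let $O\in\cO$.
There is a second countable topology, between those of $Y$ and $X$, in which the countably many cozero sets used to define $O$ are open.
The resulting space $Y'$ satisfies $\GNga$, and $Y^n\sm O$ is a continuous image of a closed subset of $(Y')^n$.
Thus, $Y^n\sm O$ is a $\gamma$-set.
Being $\Gd$ in $Y^n$, it is also $\Fs$ in $Y^n$, by (F3).
Therefore $\cO$ is a layering of $Y^n$.
\end{proof}

\section{The criterion and its proof}

\begin{thm}\label{thm:main}
The following assertions are equivalent:
\begin{enumerate}
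\item There is a space $X$ of cardinality $\fp$ such that $\Cp(X)$ is SSS and not Fr\'echet--Urysohn.
\item There is a space $X$ of cardinality $\fp$ such that $\Cp(X)$ is SSS and not Fr\'echet--Urysohn, and $\B(X)$ is not SSS.
\item There is a layered $\gamma$-set of cardinality $\fp$.
\end{enumerate}
If $\aleph_1<\fb$, then they are also equivalent to:
\begin{enumerate}
\item[(4)] There is a $\gamma$-set of cardinality $\fp$.
\end{enumerate}
\end{thm}

The proof rests on two constructions, one for $\fp<\fb$ and one for $\fb=\aleph_1$.
We begin with a standard bounding argument.

\begin{lem}\label{lem:small}
Every $\gamma$-set $Y$ with $\card{Y}<\fb$ satisfies $\borga$.
\end{lem}
\begin{proof}
Given fewer than $\fb$ functions in $\NN$, there are functions $g_1\le g_2\le\dotsb$ such that each given function is everywhere below some $g_j$.

For each $n$, let $B_n$ be the union of an increasing sequence of closed sets $F_{n,k}\sub Y$.
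Bounding the functions $n\mapsto\min\sset{k}{y\in F_{n,k}}$, for $y\in\bigcap_nB_n$, we obtain
$\bigcap_nB_n=\bigcup_j\bigcap_nF_{n,g_j(n)}$.
Consequently, all Borel subsets of $Y$ are $\Fs$.

Now let $\sset{B_n}{n\in\bbN}$ be a family of Borel sets that $\w$-covers $Y$.
Write $B_n=\bigcup_kF_{n,k}$ and $Y\sm B_n=\bigcup_kF'_{n,k}$, increasing unions of closed sets.
As above, $Y$ is the increasing union of closed sets of the form
\[
Y_j=\bigcap_n\bigl(F_{n,g_j(n)}\cup F'_{n,g_j(n)}\bigr).
\]
Let $Y'$ be the set of reals obtained from $Y$ by declaring all sets $B_n$ clopen.
This does not change the topology of any set $Y_j$.
By (F2), the space $Y'$ is a $\gamma$-set, and thus some sequence of the sets $B_n$ $\gamma$-covers $Y$.
\end{proof}

For $Y\sub\Cantor$, the classical \emph{Cantor tree space} over $Y$ is the set $Y\cup2^{<\bbN}$, where the finite sequences are isolated, and the basic neighborhoods of a point $y\in Y$ are the sets $\{y\}\cup\sset{y\rest n}{n\ge k}$.
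It is separable and locally compact.

\begin{prop}\label{prp:tree}
If $Y\sub\Cantor$ satisfies $\borga$ and $\card{Y}\ge\fp$, then the Cantor tree space $X$ over $Y$ realizes the setting $\setting$.
\end{prop}
\begin{proof}
The clopen sets $\sset{x\in X}{s\sub x}$, for $s\in2^{<\bbN}$, separate points.
Thus, $X$ has a coarser second countable topology.
For $f\in\Cp(X)$ and $y\in Y$ we have $f(y)=\lim_nf(y\rest n)$.
Hence the trace on $Y$ of a cozero subset of $X$ is Borel in the original topology of $Y$.
Take a bijection $Y\to X$ that is the identity off a countable set.
Its preimages of cozero sets are Borel, and so $X$ satisfies $\cozga$.
By (F4), the space $\Cp(X)$ is SSS.

The uncountable set $Y$ is closed and discrete in $X$.
Thus, $X$ is not Lindel\"of, and $\Cp(X)$ is not Fr\'echet--Urysohn.
Each subset of $X$ is the union of a closed set and an open set.
Hence $\B(X)=\bbR^X$, which is not SSS.
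\end{proof}

The second construction adapts the method of Todor\v{c}evi\'c for refining the topology of a set of reals by means of an unbounded chain~\cite[Chapter~2]{tod}.
Here, closed sets take the role of points.

\begin{prop}\label{prp:line}
Assume that $\fb=\aleph_1$ and there is a layered $\gamma$-set of cardinality $\aleph_1$.
Then some first countable space of cardinality $\aleph_1$ satisfies $\ctblga$ and realizes the setting $\setting$.
\end{prop}
\begin{proof}
Let $Y$ be the given set, and cover it by members $O_\alpha$, $\alpha<\w_1$, of a layering.
Each set $O_\alpha\sm\bigcup_{\beta<\alpha}O_\beta$ is $\Fs$ and so, by zero-dimensionality, a countable disjoint union of closed sets.
This partitions $Y$ into $\aleph_1$ nonempty closed pieces.
The complement of a countable union of pieces is $\Fs$, since it is the union of a set $Y\sm\bigcup_{\beta<\alpha}O_\beta$ and countably many pieces.

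By (F5), we may replace $Y$ by its topological sum with a set $T\cup\Fin$, which becomes one more piece.
View $Y$ as a subset of $\Cantor$, and enumerate the pieces injectively as $P_\xi$, $\xi<\w_1$.

Fix an unbounded $\les$-increasing sequence of functions $b_\xi\in\NN$, $\xi<\w_1$.
Fix injections $e_\xi\colon\xi\to\bbN$ such that $e_\xi\rest\delta$ and $e_\delta$ differ in finitely many places whenever $\delta<\xi<\w_1$~\cite[Chapter~II, \S5]{kunen}.
For $S\sub Y$, let $[S]_n:=Y\cap\bigcup_{x\in S}[x\rest n]$, a clopen subset of $Y$.
Define, by recursion,
\[
N_\xi:=P_\xi\cup\bigcup_n\Bigl([P_\xi]_n\cap\bigcup\sset{N_\eta}{\eta<\xi,\ e_\xi(\eta)\le b_\xi(n)}\Bigr).
\]
Then $N_\xi\sub\bigcup_{\eta\le\xi}P_\eta$.
By induction, $N_\xi$ is closed in $Y$: the inner unions are finite, and a point outside $P_\xi$ has a neighborhood that meets only finitely many sets $[P_\xi]_n$.

Let $X$ be the space obtained from $Y$ by declaring all sets $N_\xi$ open.
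It is Hausdorff and zero-dimensional.
The cover by the sets $N_\xi$ shows that it is not Lindel\"of.

\smallskip
\emph{Claim 1. For $y\in P_\xi$, the sets $N_\xi\cap[y\rest k]$ form a base at $y$ in $X$.}

We show by induction on $\zeta$ that if $y\in N_\zeta$, then $N_\zeta$ contains one of these sets.
This is clear for $\zeta=\xi$.
Otherwise, $y\in[P_\zeta]_n\cap N_\eta\sub N_\zeta$ for some $n$ and some $\eta<\zeta$, and the inductive hypothesis applies to $\eta$.

\smallskip
In particular, $X$ is first countable, and $X$ and $Y$ induce the same topology on each piece.
Thus, $T\cup\Fin$ is a closed subspace of $X$.
The property $\borga$ passes to Borel subsets~\cite[Theorem~48]{scts}, and so $X$ does not satisfy it.

\smallskip
\emph{Claim 2. Let $S$ be closed in $X$, and $\overline{S}$ be its closure in $Y$. Then $\overline{S}\cap P_\xi\sub S$ for all but countably many $\xi$.}

Assume that $S\ne\emptyset$.
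Choose finite sets $S_n\sub S$ with $[S_n]_n=[S]_n$, and let $R_n$ be the finite set $\sset{\eta}{P_\eta\cap S_n\ne\emptyset}$.
Take $\delta<\w_1$ with $\bigcup_nR_n\sub\delta$, and put $g(n):=n+\max e_\delta[R_n]$.
All but countably many $\xi$ satisfy $\xi>\delta$ and $b_\xi\not\les g$.
Fix such $\xi$, and $y\in\overline{S}\cap P_\xi$.

We have $\max e_\xi[R_n]\le g(n)$ for all large $n$, and thus $\max e_\xi[R_n]\le b_\xi(n)$ for infinitely many $n$.
For each of the latter $n$, pick $s\in S_n\cap[y\rest n]$.
Then $s\in[P_\xi]_n\cap N_\eta$ for some $\eta\in R_n$, and hence $s\in N_\xi\cap[y\rest n]$.
By Claim~1, the point $y$ is in the closure of $S$ in $X$, which is $S$.

\smallskip
Let $\cU$ be a countable family of open subsets of $X$ that $\w$-covers $X$.
By Claim~2, there is $\delta<\w_1$ such that the members of $\cU$ have open traces on the subspace $Z:=\bigcup_{\xi\ge\delta}P_\xi$ of $Y$.
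They are therefore open in the topological sum of $Z$ and the pieces $P_\xi$, $\xi<\delta$.
This sum is homeomorphic to an $\Fs$ subset of $Y\times\bbN$, and so it is a $\gamma$-set.
Hence a sequence from $\cU$ $\gamma$-covers $X$.
We conclude that $X$ satisfies $\ctblga$, and (F1) and (F4) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications $(2)\Rightarrow(1)$ and $(3)\Rightarrow(4)$ are trivial, and $(1)\Rightarrow(3)$ is Lemma~\ref{lem:nec}.
If $\fb=\aleph_1$, then $(3)\Rightarrow(2)$ is Proposition~\ref{prp:line}.

It remains to prove $(4)\Rightarrow(2)$ when $\aleph_1<\fb$.
If $\fp<\fb$, apply Lemma~\ref{lem:small} and Proposition~\ref{prp:tree}.
Otherwise $\aleph_1<\fp=\fb$, and (2) is the theorem of Osipov, Szewczak, and Tsaban quoted in the introduction.
\end{proof}

\begin{rem}
Assertion (4) is consistent with $\fp<\fb$.
Take a model of $\aleph_1<\fp$ with a Suslin tree, and force with the tree.
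This forcing is ccc and adds no reals.
Thus, $\aleph_1<\fb$ persists, and the old sets of reals of cardinality $\aleph_1$ remain $\gamma$-sets.
In the extension, $\fp=\aleph_1$~\cite{farah}.
\end{rem}

\section{Layered sets from guessing principles}

The principle $\diamondsuit(\fb)$ of Moore, Hru\v{s}\'ak, and D\v{z}amonja~\cite{mhd} is the following statement.
For each map $\Phi\colon2^{<\w_1}\to\NN$ that is Borel on every level $2^\delta$, there are functions $g_\delta\in\NN$, $\delta<\w_1$, such that $\sset{\delta}{g_\delta\not\les\Phi(f\rest\delta)}$ is stationary for all $f\in2^{\w_1}$.
It implies $\fb=\aleph_1$, and it holds, for example, in the Miller model.

Miller used $\diamondsuit(\fb)$ to construct a $\gamma$-set of the form $T\cup\Fin$~\cite[Appendix]{miller}.
We carry out his argument, which is based on a lemma of Galvin and Miller~\cite[Lemma~1.2]{gami}, along an increasing chain.

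\begin{thm}\label{thm:diamond}
Assume the Continuum Hypothesis or $\diamondsuit(\fb)$.
Then some $\gamma$-set of cardinality $\aleph_1$ is a $\lambda$-set.
\end{thm}
\begin{proof}
For $\delta<\w_1$ we choose disjoint sets $a_\delta,t_\delta\sub\bbN$, with $t_\delta$ infinite, such that for $\eta<\delta$,
\begin{equation}\label{eq:chain}
a_\eta\as a_\delta,\qquad a_\delta\not\as a_\eta,\qquad a_\delta\cup t_\delta\as a_\eta\cup t_\eta.
\end{equation}
These conditions imply that $t_\delta\as t_\eta$ and $a_\delta\mathbin{\triangle}a_\eta\as t_\eta$.

Let $a_0:=\emptyset$ and $t_0:=\bbN$.
For $\delta>0$, use an enumeration $\delta=\sset{\eta_n}{n\in\bbN}$, fixed in advance, and put
\[
u:=\bigcup_n\Bigl(a_{\eta_n}\cap\bigcap_{i\le n}(a_{\eta_i}\cup t_{\eta_i})\Bigr).
\]
Then $a_\eta\as u\as a_\eta\cup t_\eta$ for all $\eta<\delta$.
Let $v(n)$ be the least element of $\bigcap_{i\le n}t_{\eta_i}$ greater than all $v(i)$, $i<n$.
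Put
\[
v_\delta:=\sset{v(2n)}{n\in\bbN},\qquad a_\delta:=(u\cup v)\sm v_\delta.
\]
Every infinite set $t_\delta\sub v_\delta$ satisfies~\eqref{eq:chain}.
We now explain how to choose it.

Let $Y_\delta$ consist of the finite modifications of the sets $a_\eta$, $\eta\le\delta$, listed canonically as $y_1,y_2,\dotsc$.
Fix an enumeration of the clopen subsets of $\Cantor$, and let $\cU$ be a family of clopen sets that $\w$-covers $Y_\delta$.
Put $c(1):=1$.
Let $U_n$ be the first member of $\cU$ that contains $y_1,\dotsc,y_n$ and all $x$ with $x\mathbin{\triangle}a_\delta\sub[1,c(n))$.
Let $c(n+1)>c(n)$ be least such that membership in $U_n$ depends only on the coordinates below $c(n+1)$.
Then
\begin{equation}\label{eq:omit}
\text{if }(x\mathbin{\triangle}a_\delta)\cap[c(n),c(n+1))=\emptyset,\text{ then }x\in U_n.
\end{equation}
Define $\Phi_\delta(\cU)(n):=c(2n)$.
If $\cU$ does not $\w$-cover $Y_\delta$, let $\Phi_\delta(\cU)$ be constantly $1$.
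We arrange that
\begin{equation}\label{eq:guess}
\text{for each family $\cU$ of clopen sets, there is $\delta>0$ with }t_\delta\not\les\Phi_\delta(\cU).
\end{equation}
Under the Continuum Hypothesis, treat one family at each step.
Under $\diamondsuit(\fb)$, note that $\Phi_\delta(\cU)$ is a Borel function of $\cU$ and $(a_\eta,t_\eta)_{\eta<\delta}$.
Code $\cU$ and $(a_\eta,t_\eta)_{\eta<\w_1}$ by a point $f\in2^{\w_1}$, in consecutive blocks of length $\w$.
For club many $\delta$, the restriction $f\rest\delta$ codes $\cU$ and $(a_\eta,t_\eta)_{\eta<\delta}$.
Take the functions $g_\delta$ for the resulting map $\Phi$, extended by a constant to all other arguments, and choose $t_\delta\ge g_\delta$.

Let $Y:=\bigcup_\delta Y_\delta$.
Each countable subset of $Y$ lies in some countable set $Y_\delta$, and
$Y\sm Y_\delta=\sset{x\in Y}{a_{\delta+1}\as x}$ is $\Fs$ in $Y$.
Thus, $Y$ is a $\lambda$-set of cardinality $\aleph_1$.

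To see that $Y$ is a $\gamma$-set, it suffices to consider a family $\cU$ of clopen sets that $\w$-covers $Y$.
Take $\delta$ as in~\eqref{eq:guess}, with the corresponding $c$ and $U_n$.
If $t_\delta$ met all but finitely many intervals $[c(n),c(n+1))$, we would have $t_\delta(n)\le c(2n)$ for all large $n$.
Hence the set $J$ of those $n$ for which $t_\delta$ misses this interval is infinite.
The sequence $(U_n)_{n\in J}$ $\gamma$-covers $Y_\delta$ by construction.
For $x\in Y\sm Y_\delta$ we have $x\mathbin{\triangle}a_\delta\as t_\delta$, so by~\eqref{eq:omit} it $\gamma$-covers $Y\sm Y_\delta$ as well.
\end{proof}

\begin{cor}\label{cor:diamond}
Assume the Continuum Hypothesis or $\diamondsuit(\fb)$.
There is a first countable space $X$ of cardinality $\fp$ such that $\Cp(X)$ is SSS and not Fr\'echet--Urysohn, and $\B(X)$ is not SSS.\qed
\end{cor}

\section{A model without layered $\gamma$-sets}

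The hypothesis $\aleph_1<\fb$ cannot be removed from the last part of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:model}
It is consistent with ZFC that $\fp=\fb=\aleph_1$ and no $\gamma$-set is layered.
\end{thm}

The plan is as follows.
Given a layered $\gamma$-set $Y$, we construct a $\gamma$-set $W$ that is disjoint from $Y$ but lies very close to it.
We then use $W$ to add compact sets, disjoint from $Y$, that witness the failure of (F3).
Since $W$ is a $\gamma$-set, this forcing preserves all witnesses added earlier.

Call two tuples \emph{disjoint} if no point occurs in both.

\begin{lem}\label{lem:perfect}
Let $Y\sub\Cantor$ be a $\gamma$-set, and $E\sub(\Cantor)^k$ be a Borel set containing uncountably many pairwise disjoint tuples.
Then some tuple in $E$ has no coordinate in $Y$.
\end{lem}
\begin{proof}
Let $(\varphi_1,\dotsc,\varphi_k)\colon\NN\to E$ be a continuous surjection.
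There is an uncountable set $S\sub\NN$ on which all maps $\varphi_i$ are injective, and we may assume that it has no isolated points.
Every open set meeting $S$ contains two arbitrarily small clopen sets that meet $S$ and have disjoint images under each $\varphi_i$.
Iterating this, we obtain a copy $P\sub\NN$ of $\Cantor$ on which all maps $\varphi_i$ are injective.
Each set $P\cap\varphi_i^{-1}[Y]$ is homeomorphic to a closed subset of $Y$, and is thus null in $P$.
These $k$ sets do not cover $P$.
\end{proof}

\begin{lem}\label{lem:companion}
Assume the Continuum Hypothesis, and let $Y\sub\Cantor$ be a layered $\gamma$-set.
There are a dense set $W\sub\Cantor$ disjoint from $Y$, and an uncountable set $A\sub Y$, with the following property.
Whenever families $\cU_1,\cU_2,\dotsc$ of clopen sets each $\w$-cover $W$, some sequence of sets $U_n\in\cU_n$ $\gamma$-covers both $W$ and a co-countable subset of $A$.
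\end{lem}
\begin{proof}
Fix a layering $\cO$.
Call a subset of $\Cantor$ \emph{large} if it contains $Y\sm O$ for some $O\in\cO$.
Large sets meet $Y$, co-countable sets are large, and countable intersections of large sets are large.
Since the sets $Y\sm O$ are $\Fs$ in $Y$, every large set contains a large $\gamma$-set.

List all sequences of families of clopen sets as $(\cU^\xi_n)_{n\in\bbN}$, $\xi<\w_1$.
We construct an increasing chain of countable sets $W_\xi\sub\Cantor\sm Y$, large Borel sets $E_\xi$, and points $a_\xi$.
Let $W_0$ be dense, and take unions at limit steps.
At step $\xi$, put $B_\xi:=\bigcap_{\eta<\xi}E_\eta$ (with $B_0:=\Cantor$), and pick $a_\xi\in Y\cap B_\xi$ different from the earlier points $a_\eta$.

\emph{Case 1. For some $n$, the family $\cU^\xi_n$ does not $\w$-cover $W_\xi\cup(B_\xi\sm Y)$.}
Obtain $W_{\xi+1}$ by adding to $W_\xi$ a finite set witnessing this, and put $E_\xi:=\Cantor$.

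\emph{Case 2. Otherwise.}
Write $W_\xi$ as an increasing union of finite sets $F_n$, and let $\cV_n:=\sset{U\in\cU^\xi_n}{F_n\sub U}$.
Each family $\cV_n$ $\w$-covers $B_\xi\sm Y$.
Thus, for all $n$ and $k$, each tuple in the Borel set
\[
(B_\xi)^k\sm\bigcup\sset{U^k}{U\in\cV_n}
\]
has a coordinate in $Y$.
Choose a maximal pairwise disjoint family of tuples in each of these sets.
By Lemma~\ref{lem:perfect}, the set $C$ of all coordinates of the chosen tuples is countable.
By maximality, each $\cV_n$ $\w$-covers the large set $B_\xi\sm C$.
This set contains a large $\gamma$-set.
By (F1), there are sets $U^\xi_n\in\cV_n$ such that
\[
E_\xi:=\bigcup_m\bigcap_{n\ge m}U^\xi_n
\]
is large.
Put $W_{\xi+1}:=W_\xi$, and note that $W_\xi\sub E_\xi$.

Let $W:=\bigcup_\xi W_\xi$ and $A:=\sset{a_\xi}{\xi<\w_1}$.
If all families $\cU^\xi_n$ $\w$-cover $W$, then Case~2 held at step $\xi$.
Every point added to $W$ or to $A$ at a later step belongs to $E_\xi$.
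Hence $W\sub E_\xi$, and $A\sm E_\xi$ is countable.
\end{proof}

An indexed family of sets is \emph{point-${<}\kappa$} if each point belongs to its sets for fewer than $\kappa$ indices.
It is \emph{point-countable} if it is point-${<}\aleph_1$.
Closed and $\sigma$-compact sets are reinterpreted in generic extensions through their codes.
We regard $\Cantor$ as a closed subspace of $\NN$.

The poset in the next lemma is a variant of Mathias--Prikry forcing.
The idea of deriving preservation properties of such posets from covering properties appears in the work of Chodounsk\'y, Repov\v{s}, and Zdomskyy~\cite{crz}.

\begin{lem}\label{lem:step}
Assume the Continuum Hypothesis, and let $Y\sub\Cantor$ be a layered $\gamma$-set.
There are an uncountable set $A\sub Y$, compact sets $D_{\xi,n}\sub\Cantor$ with $Y\sub\bigcup_nD_{\xi,n}$ for each $\xi<\w_1$, and a $\sigma$-centered poset $\bbQ$ with $\card{\bbQ}\le\aleph_1$, such that $\bbQ$ adds compact sets $K_1,K_2,\dotsc\sub\Cantor\sm Y$ and forces the following statements.
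\begin{enumerate}
\item Every point-countable family of closed subsets of $\NN$ from the ground model is still point-countable.
\item The family of the sets $\sset{z\in\NN}{h(a)\le z}$, for $a\in A$, is point-countable.
Here $h\colon\Cantor\sm\bigcup_mK_m\to\NN$ is the continuous map given by
\[
h(x)(m):=\min\sset{j}{[x\rest j]\cap K_m=\emptyset}.
\]
\item For all $m$ and $n$, the family $(K_m\cap D_{\xi,n})_{\xi<\w_1}$ is point-countable.
\end{enumerate}
\end{lem}
\begin{proof}
Take $W$ and $A$ from Lemma~\ref{lem:companion}, and write $W$ as an increasing union of countable sets $W_\xi$, $\xi<\w_1$.
By (F3), there are compact sets $D_{\xi,n}$ with $Y\sub\bigcup_nD_{\xi,n}\sub\Cantor\sm W_\xi$.

A condition is a sequence $p=(F^p_m,U^p_m)_{m\in\bbN}$, where $U^p_m\sub\Cantor$ is clopen, $F^p_m\sub W\cap U^p_m$ is finite, and all but finitely many pairs are \emph{trivial}, that is, equal to $(\emptyset,\Cantor)$.
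Let $q\le p$ if $F^q_m\supseteq F^p_m$ and $U^q_m\sub U^p_m$ for all $m$.
Finitely many conditions with the same clopen sets have a common extension, so $\bbQ$ is $\sigma$-centered.

For a generic filter $G$, let $K_m:=\bigcap_{p\in G}U^p_m$.
A condition $p$ forces that $F^p_m\sub K_m$.
If a ground model compact set $L$ misses $F^p_m$, then some extension of $p$ forces that $K_m\cap L=\emptyset$.
In particular, $K_m\cap Y=\emptyset$.

Let $\dot z$ be a name for an element of $\NN$.
We approximate it by countably many ground model points.
For $r\le q$ and $n\in\bbN$, consider the clopen set
\[
O_n(q,r):=\sset{x\in\Cantor}{\text{for all }m\le n,\text{ if }x\in U^q_m\text{ then }x\in U^r_m}.
\]
For fixed $q$ and $n$, the sets $O_n(q,r)$, where $r\le q$ decides $\dot z\rest n$, $\w$-cover $W$.
Indeed, given a finite set $F\sub W$, add $F\cap U^q_m$ to $F^q_m$ for each $m\le n$, and then extend the condition to decide $\dot z\rest n$.

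There are only countably many clopen sets.
Hence there is a countable set $\bbQ_0\sub\bbQ$, containing all conditions whose finite sets are empty, such that for $q\in\bbQ_0$ the sets $O_n(q,r)$ as above with $r\in\bbQ_0$ already $\w$-cover $W$.
Apply Lemma~\ref{lem:companion} to these families, indexed by $(q,n)\in\bbQ_0\times\bbN$.
We obtain conditions $r(q,n)\le q$ in $\bbQ_0$ deciding $\dot z\rest n$, and a co-countable set $A'\sub A$, such that each point of $W\cup A'$ belongs to $O_n(q,r(q,n))$ for all but finitely many pairs $(q,n)$.

For $q\in\bbQ_0$ and $l\in\bbN$, define $q_l:=q$ and $q_{n+1}:=r(q_n,n)$ for $n\ge l$.
This decreasing sequence determines a point $z_{q,l}\in\NN$ such that $q_{n+1}$ forces $\dot z\rest n=z_{q,l}\rest n$.

Now let $p\in\bbQ$ and $a\in A'$, and put $F:=\{a\}\cup\bigcup_mF^p_m$.
Choose $l$ so large that $p$ is trivial at all coordinates $m\ge l$, and $F\sub O_n(q',r(q',n))$ for all $q'\in\bbQ_0$ and $n\ge l$.
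Let $q:=(\emptyset,U^p_m)_{m\in\bbN}$, and form the sequence $(q_n)_{n\ge l}$.
By induction on $n\ge l$,
\begin{equation}\label{eq:keep}
F\cap U^p_m\sub U^{q_n}_m\quad\text{for all }m\le l.
\end{equation}
Therefore $p_n:=(F^p_m\cup F^{q_n}_m,U^{q_n}_m)_{m\in\bbN}$ is a common extension of $p$ and $q_n$.

\smallskip
(1) Suppose that $p$ forces $\dot z\in C$, for a ground model closed set $C$.
The conditions $p_n$ show that each initial segment of $z_{q,l}$ extends to a point of $C$, and thus $z_{q,l}\in C$.
Only countably many members of a point-countable family contain one of the countably many points of the form $z_{q,l}$.

\smallskip
(2) The condition $p_{l+1}$ forces $\dot z(l)=j$ for some $j$.
Since $U^p_l=\Cantor$, we have $a\in U^{p_{l+1}}_l$ by~\eqref{eq:keep}.
As $W$ is dense, we can extend $p_{l+1}$ by adding a point of $W\cap U^{p_{l+1}}_l\cap[a\rest j]$ to its $l$-th finite set.
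The new condition forces $h(a)(l)>\dot z(l)$.
Since $p$ and $a$ were arbitrary, it is forced that $h(a)\not\le\dot z$ for all $a\in A'$.

\smallskip
(3) Suppose not.
Then there are a name $\dot x$, an uncountable set $S\sub\w_1$, and conditions $p^\xi$, for $\xi\in S$, forcing $\dot x\in K_m\cap D_{\xi,n}$.
We may assume that they all have the same clopen sets.
Let $F_\xi$ be the $m$-th finite set of $p^\xi$.

For $\xi,\eta\in S$, the condition obtained by uniting the finite sets of $p^\xi$ and $p^\eta$ forces that $K_m$ meets $D_{\xi,n}\cap D_{\eta,n}$.
Hence $F_\xi\cup F_\eta$ meets $D_{\xi,n}\cap D_{\eta,n}$.
For fixed $\xi$ and all but countably many $\eta$, we have $F_\xi\sub W_\eta$, and thus $F_\xi\cap D_{\eta,n}=\emptyset$.
It follows that, for each $\xi\in S$,
\begin{equation}\label{eq:meet}
F_\eta\cap D_{\xi,n}\ne\emptyset\quad\text{for all but countably many }\eta\in S.
\end{equation}
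Since there are countably many clopen sets, there is $\zeta\in S$ such that each clopen set containing $F_\zeta$ contains $F_\eta$ for uncountably many $\eta\in S$.
Take $\xi\in S$ with $F_\zeta\sub W_\xi$.
A clopen set that contains $F_\zeta$ and misses $D_{\xi,n}$ contradicts~\eqref{eq:meet}.
\end{proof}

Limit stages are handled by the usual argument for finite supports.

\begin{lem}\label{lem:limit}
Let $\kappa$ be a regular uncountable cardinal, $(C_i)_{i\in I}$ be a family of closed subsets of $\NN$, and $\bbP_\delta$ be a finite support iteration of ccc posets, of limit length.
If each $\bbP_\beta$, $\beta<\delta$, forces that the family is point-${<}\kappa$, then so does $\bbP_\delta$.
\end{lem}
\begin{proof}
If $\delta$ has uncountable cofinality, then every real appears at an earlier stage.
Assume that its cofinality is countable and that, in an extension $V[G]$, the value of a name $\dot z$ lies in $C_i$ for $\kappa$ indices $i$.
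Then, for some $\beta<\delta$, the set
\[
S:=\sset{i\in I}{\text{some }p\in G\cap\bbP_\beta\text{ forces, in $\bbP_\delta$, that }\dot z\in C_i}
\]
has cardinality at least $\kappa$.
It belongs to $V[G\cap\bbP_\beta]$, where $\bigcap_{i\in S}C_i=\emptyset$.
In that model, countably many of these sets already have empty intersection.
This is absolute to $V[G]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We use a diamond sequence to anticipate the sets to be destroyed, as in the work of Hru\v{s}\'ak and Ramos-Garc\'ia~\cite{hrg}.
Assume $V=L$, and let $S:=\sset{\alpha<\w_2}{\operatorname{cf}(\alpha)=\w_1}$.
Write $H(\w_2)$ as a continuous increasing union of sets $H_\alpha$, $\alpha<\w_2$, of cardinality $\aleph_1$.
By $\diamondsuit(S)$, there are sets $Z_\alpha$ such that $\sset{\alpha\in S}{Z\cap H_\alpha=Z_\alpha}$ is stationary for each $Z\sub H(\w_2)$.

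The \emph{description} of a $\gamma$-set $Y\sub\Cantor$ with a layering $\cO$ is the set $R$ of reals formed as the disjoint union of $Y$ and the set of codes of $\sigma$-compact sets $D$ with $D\cap Y\in\cO$.
The property $\GNga$ can be tested on families of clopen sets.
Thus, being a description is a first-order property of the structure $(H(\w_1),\in,R)$.

Define a finite support iteration $(\bbP_\alpha)_{\alpha\le\w_2}$, with corresponding extensions $V_\alpha$.
If $\alpha\in S$ and $Z_\alpha$ is a $\bbP_\alpha$-name whose value is, in $V_\alpha$, the description of a layered $\gamma$-set, force at stage $\alpha$ with the poset of Lemma~\ref{lem:step} for this set.
Otherwise, force trivially.
The iterands are ccc and of cardinality at most $\aleph_1$.
Hence we may take $\bbP_{\w_2}\sub H(\w_2)$, with $\card{\bbP_\alpha}\le\aleph_1$ for $\alpha<\w_2$, and the Continuum Hypothesis holds in $V_\alpha$ for all $\alpha<\w_2$.

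By Lemma~\ref{lem:step}(1) and Lemma~\ref{lem:limit},
\begin{equation}\label{eq:pres}
\text{point-countable families of closed sets from any $V_\alpha$ remain so in $V_{\w_2}$.}
\end{equation}
Apply this to the sets $\sset{z}{b_\xi\le z}$, for a ground model unbounded $\les$-increasing sequence $(b_\xi)_{\xi<\w_1}$.
The sequence remains unbounded, and thus $\fp=\fb=\aleph_1$ in $V_{\w_2}$.

Suppose that, in $V_{\w_2}$, a set $R$ is the description of a layered $\gamma$-set $Y$.
Choose a name $\dot R\sub H(\w_2)$ for it that consists of all pairs $(\dot r,p)$, where $\dot r$ is a nice name for a real and $p$ forces $\dot r\in\dot R$.
Each $V_\alpha$, $\alpha<\w_2$, has $\aleph_1$ reals, and for $\alpha\in S$ all of them appear at earlier stages.
By the ccc and the usual closure argument, there is a ground model club such that, for its elements $\alpha\in S$, the set $\dot R\cap H_\alpha$ is a $\bbP_\alpha$-name for $R\cap V_\alpha$, and
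\[
\bigl(H(\w_1)^{V_\alpha},\in,R\cap V_\alpha\bigr)\prec\bigl(H(\w_1)^{V_{\w_2}},\in,R\bigr).
\]
Take such $\alpha$ with $\dot R\cap H_\alpha=Z_\alpha$.
Then Lemma~\ref{lem:step} was applied at stage $\alpha$ to $Y\cap V_\alpha$.
Let $A$, $D_{\xi,n}$, $K_m$, and $h$ be the resulting objects, and work in $V_{\w_2}$.

By elementarity, $Y\sub\bigcup_nD_{\xi,n}$ for each $\xi<\w_1$.
Thus, for each $y\in Y$ there is $n$ such that $y\in D_{\xi,n}$ for uncountably many $\xi$.
By Lemma~\ref{lem:step}(3) and~\eqref{eq:pres}, the point $y$ lies in no set $K_m$.
Therefore $h$ is defined and continuous on all of $Y$.
By (F3), the set $h[Y]$ is bounded.
Some function $z$ then satisfies $h(a)\le z$ for uncountably many $a\in A$.
This contradicts Lemma~\ref{lem:step}(2) and~\eqref{eq:pres}.
\end{proof}

It was known that strong sequential separability of $\Cp(X)$ may imply the Fr\'echet--Urysohn property for a trivial reason, by holding only for countable spaces $X$~\cite[Corollary~17]{glm}.
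Theorem~\ref{thm:model}, Lemma~\ref{lem:nec}, and (F5) give the implication in the presence of uncountable examples.

\begin{cor}
The conjunction of the following statements is consistent with $\fp=\fb$.
\begin{enumerate}
\item There is a $\gamma$-set of cardinality $\fp$.
\item For every space $X$, the space $\Cp(X)$ is SSS if and only if it is separable and Fr\'echet--Urysohn.
\item No uncountable $\gamma$-set is a $\lambda$-set.\qed
\end{enumerate}
\end{cor}

\section{Additional results}

The hypothesis $\aleph_1<\fp$ does not suffice either.
The case $\kappa=\aleph_1$ of the next theorem is due to Miller~\cite[Theorem~1]{miller}.
We follow his proof, including its use of a preservation argument of Baumgartner and Dordal~\cite{bd}, and interleave small posets.

\begin{thm}\label{thm:hechler}
Assume the Generalized Continuum Hypothesis, and let $\kappa$ be a regular uncountable cardinal.
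In some ccc extension, $\fp=\kappa$ and every $\gamma$-set has cardinality smaller than $\kappa$.
\end{thm}
\begin{proof}
Let $\bbD$ be the tree version of Hechler forcing.
Its conditions are the trees $p\sub\bbN^{<\bbN}$ with a stem, such that each node extending the stem has cofinitely many immediate successors.
Let $p^+$ be the set of these nodes, including the stem.
A sequence $s$ \emph{favors} a statement if no condition with stem $s$ forces its negation.
The following facts are immediate.
\begin{itemize}
\item If $s$ favors a finite disjunction, then it favors one of the disjuncts.
\item A sequence $s$ favors a statement if and only if infinitely many sequences $s^\frown k$ do.
\item If $p$ forces a statement, then its stem favors it, and no node in $p^+$ favors its negation.
\end{itemize}

Iterate with finite supports for $\kappa^+$ steps.
At even steps use $\bbD$.
At odd steps use the standard $\sigma$-centered posets, of cardinality smaller than $\kappa$, that add pseudointersections to centered families of cardinality smaller than $\kappa$.
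By bookkeeping, all such families are treated, and so $\fp\ge\kappa$ in the final model.
Sets of reals of cardinality smaller than $\fp$ are $\gamma$-sets~\cite[Lemma~5]{ost}.
Thus, it suffices to show that no set $Y\sub\Cantor$ with $\card{Y}\ge\kappa$ is a $\gamma$-set.

Fix $A\sub Y$ of cardinality $\kappa$, and an even $\alpha$ such that $A$ belongs to the intermediate model $V_\alpha$.
Let $d\in\NN$ be the generic function added at step $\alpha$.
For $x\in A$, put
\[
I:=\sset{(n,S)}{n\in\bbN,\ S\sub2^{d(n)},\ \card{S}\le n},\qquad I_x:=\sset{(n,S)\in I}{x\rest d(n)\in S}.
\]
Identify $I$ with $\bbN$.
The infinite subsets of $I_x$ then form a closed set $C_x\sub\NN$.

\smallskip
\emph{Claim 1. In $V_{\alpha+1}$, the family $(C_x)_{x\in A}$ is point-countable.}

Work in $V_\alpha$.
Let $\dot J$ be a name for an infinite subset of $I$, and let $\varphi_n$ state that some element of $\dot J$ has first coordinate $n$.
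It is forced that infinitely many statements $\varphi_n$ hold.
For each $t$ of length $n$ that favors $\varphi_n$, choose $S_t\sub2^{t(n)}$ with $\card{S_t}\le n$ such that $t$ favors $(n,S_t)\in\dot J$.
For each $s$ of length $n-1$ that favors $\varphi_n$, the set $L_s:=\sset{k}{s^\frown k\text{ favors }\varphi_n}$ is infinite.
Hence the set
\[
E_s:=\sset{x\in A}{x\rest k\in S_{s^\frown k}\text{ for all but finitely many }k\in L_s}
\]
has at most $n$ elements.

Suppose that $p$ forces $\dot J\sub I_x$.
Some $s\in p^+$ favors $\varphi_{\card{s}+1}$.
Otherwise, for each $s\in p^+$ take a condition $q_s$ with stem $s$ forcing $\neg\varphi_{\card{s}+1}$.
The nodes $t\in p$ that belong to $q_s$ for all $s\in p^+$ with $s\sub t$ form a condition.
It forces that only finitely many $\varphi_n$ hold, which is impossible.

For such $s$ and all but finitely many $k\in L_s$, the node $s^\frown k$ lies in $p^+$ and favors $(\card{s}+1,S_{s^\frown k})\in\dot J$.
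It follows that $x\rest k\in S_{s^\frown k}$.
Thus, $x$ belongs to the countable set $\bigcup_sE_s$.

\smallskip
\emph{Claim 2. The family $(C_x)_{x\in A}$ is point-${<}\kappa$ in the final model.}

By Lemma~\ref{lem:limit}, it is enough to consider a single later step.
Let $\dot J$ be a name, for that step, for an infinite subset of $I$.

Assume that the poset has cardinality smaller than $\kappa$.
For a condition $p$, let $J_p$ be the infinite set of those $i$ that some extension of $p$ forces into $\dot J$.
If $p$ forces $\dot J\sub I_x$, then $J_p\in C_x$.
By the regularity of $\kappa$, this leaves fewer than $\kappa$ possible points $x$.

Assume that the poset is $\bbD$.
Let $B_s:=\sset{i}{s\text{ favors }i\in\dot J}$ and $B_{s,k}:=\bigcup_{j\ge k}B_{s^\frown j}$, so that $B_s=\bigcap_kB_{s,k}$.
Let $p$ force $\dot J\sub I_x$.
Then $B_s\sub I_x$ for all $s\in p^+$.

Suppose that for each $s\in p^+$ some set $B_{s,k}$ is finite.
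Then $B_s$ is finite, and $B_{s^\frown j}\sub B_s$ for all but finitely many $j$.
Pruning $p$, we obtain a condition $q$ such that all sets $B_s$, $s\in q^+$, lie in one finite set.
This is impossible, as some extension of $q$ forces an element outside that set into $\dot J$.
Hence there is $s\in p^+$ with all sets $B_{s,k}$ infinite, and $B_{s,k}\in C_x$ for large $k$.
There are countably many sets $B_{s,k}$, so again there are fewer than $\kappa$ possible points $x$.

\smallskip
For each $j$, the clopen sets $\sset{x}{x\rest d(n)\in S}$, where $(n,S)\in I$ and $n\ge j$, $\w$-cover $\Cantor$.
If $Y$ were a $\gamma$-set, (F1) would give an infinite set $J\sub I$ with $J\as I_x$ for all $x\in A$.
Some cofinite subset of $J$ would then lie in $C_x$ for $\kappa$ points $x$, contrary to Claim~2.
\end{proof}

By (F4), we obtain the following corollary.

\begin{cor}
It is consistent with $\aleph_1<\fp$ that $\bbR^X$ is SSS for every space $X$ such that $\Cp(X)$ is SSS.\qed
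\end{cor}

We leave two questions open.
The first asks for the converse of Lemma~\ref{lem:nec} above $\fp$.

\begin{prob}
Assume that there is a layered $\gamma$-set of cardinality $\kappa>\fp$.
Is there a space $X$ of cardinality $\kappa$ such that $\Cp(X)$ is SSS and not Fr\'echet--Urysohn?
\end{prob}

By Lemma~\ref{lem:small} and Proposition~\ref{prp:tree}, the answer is positive for $\kappa<\fb$.

\begin{prob}
Does $\fd=\aleph_1$ imply that there is a layered $\gamma$-set?
\end{prob}

\end{document}
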